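# Programmable Topological Gears in a Dissipative Nonlinear Thouless Pump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak gain and loss can make soliton transport in a Thouless pump depend on the adiabatic pumping speed. This gear switching has been found numerically, as a choice between zero and one lattice cell. We prove that the speed can select arbitrary integers. Given finitely many separated speed ranges and an integer for each, we construct one periodic pump that moves one and the same input soliton by the assigned integer per cycle. Reverse and multi-cell gears are included, and the gain and loss coefficients are constant. The gears persist after the power has settled onto its limit cycle. The proof rests on an adiabatic theorem for the complex Ginzburg-Landau equation, with an error linear in the speed. For the shallow sliding superlattice we also determine which aperiodic nonlinearities give smooth quantized transport, and obtain switching speeds in closed form together with half-cell plateaus.

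## I. INTRODUCTION

A Thouless pump converts a slow cyclic modulation into a quantized displacement [1]. In a nonlinear medium the transported object can be a soliton [2]. Its displacement equals a band Chern number at low power [3–5], and at higher power it can vanish, become fractional or take anomalous integer values [2,5–7]. In these conservative pumps the speed plays no role once the motion is adiabatic.

Cao *et al.* [8], building on a study of dissipative soliton pumping [9], found that weak gain and loss change this. In their simulations the same input is trapped at low speed and pumped by one cell at higher speed. They explain the effect with an ansatz in which the soliton follows a conservative eigenstate of slowly varying power. Their phase diagrams record the first cycle, and they leave open which aperiodic nonlinearities give quantized transport. Two other speed-dependent effects rely on a failure of adiabatic following: gap solitons can reverse after crossing an instability window [10], and kinks in a tilted, damped pendulum chain show plateaus of downhill motion [11].

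Here we show that adiabatic gear switching can realize any finite sequence of integer gears, and that it need not be a transient. We prove the ansatz of Ref. [8] along the way, and answer its open question for shallow lattices. All results are analytical.

## II. SPEED-PROGRAMMED TOPOLOGICAL PUMPING

We study the equation of Ref. [8] on the whole line,

$$
i\psi_z=\left[-\tfrac12\partial_\tau^2+V(\tau,\theta)-|\psi|^2\right]\psi+i\mu\mathcal D(\psi),\qquad
\mathcal D(\psi)=\beta\psi_{\tau\tau}+\delta\psi+\epsilon|\psi|^2\psi. \tag{1}
$$

The real potential has period 1 in $\tau$ and period $2\pi$ in the pump phase $\theta=\Omega z$. The speed $\nu$ of Ref. [8] is $\Omega/2$. We set

$$
\Gamma=\mu/\Omega,\qquad \kappa=(\beta-2\epsilon)/3 .
$$

In a given medium $\mu$ is fixed, so $\Gamma$ is the inverse speed in units set by the dissipation. The adiabatic limit is $\Omega,\mu\to0$ at fixed $\Gamma$. We write $\langle f_1,f_2\rangle=\mathrm{Re}\int\bar f_1f_2\,d\tau$ and $P(\psi)=\langle\psi,\psi\rangle$. The norm $\|\cdot\|$ is that of $H^1(\mathbb R)$, which also bounds the maximum of a function.

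**Theorem 1 (programmable gears).** *Fix $\beta,\delta,\kappa>0$ and an amplitude $0<\eta_0<\sqrt{\delta/\kappa}$. Let $I_1<\dots<I_m$ be disjoint compact intervals in $(0,\infty)$, and let $n_1,\dots,n_m$ be any integers. There are a smooth periodic potential $V$, a soliton $\varphi_0$ and constants $C,d_0>0$ with the following property. If $\Gamma\in I_j$ and $\|\psi(0)-\varphi_0\|\le\Omega$, then*

$$
\min_\alpha\left\|\psi(2\pi N/\Omega,\cdot)-e^{i\alpha}\varphi_N(\cdot-Nn_j)\right\|\le C\Omega e^{CN} \tag{2}
$$

*for every number of cycles $N$ for which the right side is at most $d_0$. The solitons $\varphi_N$ are even in $\tau$, depend on $\mu$ and $\Omega$ only through $\Gamma$, and converge as $N\to\infty$. They can all be made uniformly as close to $\eta_0\,\mathrm{sech}(\eta_0\tau)$ as desired.*

For example, one device can move the same pulse by $+3$, $0$, $-2$ and $+1$ cells per cycle in four successive speed ranges. The gaps between the ranges can be prescribed arbitrarily narrow. The estimate covers of order $\ln(1/\Omega)$ cycles, and hence arbitrarily many relaxation times of the power. The hypotheses include the signs $\beta,\delta>0>\epsilon$ used in Ref. [8].

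The potential that achieves this is

$$
V=\lambda W+\frac{u_{\tau\tau}}{2u},\qquad u=1+\frac{b(\theta)}{k}\cos k\tau, \tag{3}
$$

$$
W=-\tfrac14\cos4\pi\tau-B_1(\theta)\cos2\pi\tau-B_2(\theta)\sin2\pi\tau .
$$

Here $\lambda>0$ is small, $k\in2\pi\mathbb N$ with $k\ge\lambda^{-2}$, and $b$ and $\mathbf B=(B_1,B_2)$ are smooth and $2\pi$-periodic. The first term is a shallow superlattice. The second is a fine lattice, approximately $-\tfrac12kb\cos k\tau$, whose depth varies during the cycle.

## III. PHYSICAL PICTURE

We first make precise what the pulse follows. Let

$$
G(\psi)=\left(-\tfrac12\partial_\tau^2+V+\omega-|\psi|^2\right)\psi .
$$

A *stable soliton* is a real nonzero solution $\varphi\in H^1$ of $G(\varphi)=0$ for which the operators

$$
L_+=-\tfrac12\partial_\tau^2+V+\omega-3\varphi^2,\qquad L_-=-\tfrac12\partial_\tau^2+V+\omega-\varphi^2
$$

satisfy $\langle v,L_\pm v\rangle\ge c\|v\|^2$ for some $c>0$ and all real $v\perp\varphi$. It is thus a nondegenerate local minimum of the energy at fixed power, up to phase. An *adiabatic path* is a smooth curve $\varphi(\theta)$ of stable solitons whose power obeys

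$$
\frac{dP}{d\theta}=2\Gamma\langle\varphi,\mathcal D(\varphi)\rangle. \tag{4}
$$

Up to normalization, this is the effective model proposed in Eqs. (3)–(5) of Ref. [8].

**Theorem 2 (adiabatic following).** *Let $\beta\ge0$, let $\Gamma$ be bounded, and allow $\delta$ to depend on $\theta$. Take an adiabatic path on a finite or infinite interval starting at $\theta=0$. Assume that $c$ and $P$ are bounded away from zero, that $V,\delta,\omega$ and their derivatives are bounded, and that $\varphi$ and its $\theta$ derivatives are bounded in each Sobolev norm. Put $d(z)=\min_\alpha\|\psi(z)-e^{i\alpha}\varphi(\Omega z)\|$. There are $C,d_0>0$, depending only on these bounds, such that*

$$
d(z)\le C\,[d(0)+\Omega]\,e^{C\Omega z} \tag{5}
$$

*as long as the right side is at most $d_0$.*

The proof is in Sec. S1 and holds at any lattice depth. Nonlinear adiabatic theorems are known for conservative equations [12–14]. Theorem 2 includes gain, loss and filtering that change the power by an amount of order one.

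We next find the adiabatic paths of the potential (3). The free soliton is $Q_X=\eta\,\mathrm{sech}[\eta(\tau-X)]$, with power $2\eta$. We label it by its squared width $y=\eta^{-2}$. As in effective-particle treatments [9,17], we average $W$ over its intensity. Since

$$
\int Q_X^2e^{iq\tau}d\tau=\frac{\pi q\,e^{iqX}}{\sinh(\pi q/2\eta)},
$$

the integral $\int WQ_X^2$ equals $4\pi^2U(2\pi X)/\sinh(2\pi^2/\eta)$, where

$$
U(x)=-\tfrac14\cos2x-h_1\cos x-h_2\sin x,\qquad
\mathbf h=F(y)\mathbf B(\theta),\qquad F(y)=\cosh(\pi^2\sqrt y). \tag{6}
$$

**Lemma 1.** *Let $2\pi X(y,\theta)$ be a nondegenerate minimum of $U$ that is smooth near a compact set of parameters $(y,\theta)$ with $y>0$. For small $\lambda$, the potential (3) has a smooth family of stable solitons $\varphi=u[Q_X+O(\lambda)]$ on this set, with $\omega=\eta^2/2$. Each is the only real solution with this $\omega$ and with $\varphi/u$ near $Q_X$. On this family, for bounded $\Gamma$, Eq. (4) reads*

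$$
\frac{dy}{d\theta}=-4\Gamma\,[a(\theta)y-\kappa]+O(\lambda),\qquad a=\delta-\tfrac12\beta b^2. \tag{7}
$$

*The error bounds also hold for derivatives in $y$ and $\theta$.*

The proof is in Sec. S2. For $b=0$, Eq. (7) is the familiar amplitude law of a filtered soliton [18]. The fine lattice imprints a ripple of small height but finite slope, which the spectral filter damps. A real potential therefore controls the effective gain $a(\theta)$, although $\beta,\delta,\epsilon$ are constant.

The function $U$ is the Stoner-Wohlfarth energy of a uniaxial magnet in a field $\mathbf h$ [19]. Its minima are organized by the interior of the astroid,

$$
\mathcal A=\{|h_1|^{2/3}+|h_2|^{2/3}<1\}.
$$

We need the following classical facts, rederived in Sec. S3.

**Lemma 2.** *$U$ has a smooth nondegenerate minimum $x_+\in(-\pi/2,\pi/2)$ on $\mathcal A\cup\{h_1>0\}$, and another, $x_-\in(\pi/2,3\pi/2)$, on $\mathcal A\cup\{h_1<0\}$. Across the ray $h_1=0,\ h_2>1$, the minimum $x_+$ continues nondegenerately into $x_-$. Across the ray $h_1=0,\ h_2<-1$, the minimum $x_-$ continues in the same way into $x_++2\pi$. Each minimum degenerates on the rest of the boundary of its domain.*

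A counterclockwise loop of $\mathbf h$ that meets the axis $h_1=0$ only on these two rays, once each, moves the soliton by one cell. A loop inside $\mathcal A$ returns it to its starting point.

Theorem 1 combines two operations. First, a short dip in $a(\theta)$ broadens the soliton by an amount that grows with $\Gamma$, so the width records the speed. Second, $\mathbf B$ traces a sequence of thin ellipses. Because $\mathbf h=F(y)\mathbf B$, each ellipse moves the solitons wider than a chosen threshold and leaves the narrower ones in place. A short rise in gain then nearly restores the width. The speed is thus recorded anew in every cycle, which is why the gears survive relaxation. Section S4 gives the construction and the proof.

## IV. QUANTIZATION RULE FOR APERIODIC NONLINEARITY

A conservative pump with nonlinear coefficient $g(\theta)>0$ is a special case of Eq. (1). Indeed, $\sqrt g\,\psi$ solves Eq. (1) with $\beta=\epsilon=0$ and $\Gamma\delta=g'/2g$. Engineered and dissipative changes of nonlinearity can therefore be treated together.

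Symmetry explains how a displacement can be exactly quantized when the final profile differs from the initial one. At fixed $V$ and $P$, a stable soliton is locally unique. This follows from the implicit function theorem, because positivity of $L_+$ on $\varphi^\perp$ makes the map $(v,s)\mapsto(L_+v+s\varphi,\langle\varphi,v\rangle)$ invertible. Suppose $V$ is symmetric about a point. Along a connected family of stable solitons, symmetry about that point is then both an open and a closed condition. At any lattice depth, changing the power along such a family cannot move the center of a symmetric soliton.

For shallow lattices we can also decide which symmetry point is reached. The pump of Ref. [8] is

$$
V=-V_s\cos^2(2\pi\tau)-V_l\cos^2(\pi\tau-\theta/2).
$$

Up to a constant, this is Eq. (3) with $b=0$, $\lambda=2V_s$ and $\mathbf B=B(\cos\theta,\sin\theta)$, where $B=V_l/4V_s$. Let $y(\theta)$, $0\le\theta\le2\pi N$, solve Eq. (7) without the error term. By choosing $g\propto y^{-1/2}$, any smooth positive history can be produced. Define

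$$
h(\theta)=BF(y(\theta)),\qquad
h_A(\theta)=\left(|\cos\theta|^{2/3}+|\sin\theta|^{2/3}\right)^{-3/2}\in[\tfrac12,1],\qquad
\theta_j=(j-\tfrac12)\pi .
$$

Call the history *admissible* if the indices $1\le j\le2N$ with $h(\theta_j)\le1$ form disjoint pairs $(j,j+1)$, with $h<h_A$ on each corresponding interval $[\theta_j,\theta_{j+1}]$. An unpaired last index $2N$ is allowed if $h<h_A$ on $[\theta_{2N},2\pi N]$.

**Theorem 3 (counting rule).** *The minimum of $U$ that starts at $x=0$ stays nondegenerate if and only if the history is admissible. In that case, fix $B$, take $\lambda$ small and launch the corresponding soliton of Lemma 1. After $N$ cycles, $\psi$ is within $O(\Omega)$, up to phase, of a soliton exactly symmetric about*

$$
\tau=\tfrac12\,\#\{\,j\le2N:\ h(\theta_j)>1\,\}. \tag{8}
$$

*Proof.* For $\theta<\theta_1$ we have $h_1>0$, and the minimum is $x_+$. Lemma 2 leaves three cases at $\theta_1$.

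- If $h>1$, the minimum passes to $x_-$, half a cell ahead, and stays nondegenerate for $\theta<\theta_2$.
- If $h=1$, it degenerates.
- If $h<1$, it remains on $x_+$. It then survives through $\theta_2$ exactly when $\mathbf h\in\mathcal A$, that is $h<h_A$, on $[\theta_1,\theta_2]$. If so, it stays nondegenerate for $\theta<\theta_3$.

The symmetry $(x,\theta)\to(x+\pi,\theta+\pi)$ lets us repeat the argument from $\theta_2$ or $\theta_3$. This proves the criterion, and shows that the final minimum lies at the position (8).

Now apply Lemma 1 in a neighborhood of the history. The solution of the full Eq. (7) differs from $y$ by $O(\lambda)$, so it stays in this neighborhood and defines an adiabatic path. At $\theta=2\pi N$ the potential is symmetric about every point of $\tfrac12\mathbb Z$. By uniqueness, the final soliton is symmetric about the point (8). Theorem 2 completes the proof. ∎

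For constant $\delta,\kappa>0$ the history is explicit:

$$
y=y_\infty+(y_0-y_\infty)e^{-4\mu\delta z},\qquad y_\infty=\kappa/\delta .
$$

Let $V_l<2V_s$. For $s=1$ and $s=\tfrac12$, the value $h=s$ corresponds to

$$
y_s=\frac{1}{\pi^4}\,\mathrm{arccosh}^2\frac{4sV_s}{V_l},\qquad
z_s=\frac1{4\mu\delta}\ln\frac{y_0-y_\infty}{y_s-y_\infty}. \tag{9}
$$

We assume $y_\infty<y_{1/2}<y_1<y_0$, so that $h$ decreases through both values. Suppose that, for an integer $M\ge0$,

$$
\frac{(M-\frac12)\pi}{z_1}<\Omega<\frac{(M+\frac12)\pi}{z_{1/2}}. \tag{10}
$$

Then $h(\theta_j)>1$ for $j\le M$, and $h<\tfrac12$ from $\theta_{M+1}$ on. By Theorem 3, the soliton advances by exactly $M/2$ cells and stops.

Condition (10) involves the speed only through $\Gamma$. The window is nonempty when $(2M-1)(z_{1/2}-z_1)<2z_1$. The difference $z_{1/2}-z_1$ does not depend on $y_0$, whereas $z_1\to\infty$ as $y_0\to\infty$. A sufficiently broad input therefore has arbitrarily many plateaus, and those with odd $M$ are half-integer. In this regime the switching is a transient, since $y_\infty$ does not depend on the speed.

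Adding the fine lattice makes it persistent, even for the circular drive $\mathbf B$. Take $a=a_0+a_1\cos2\theta$ with $0<a_1<a_0<\delta/2$, and start from $y_0=\kappa/a_0$. Choose $B$ small and then $a_1$ close to $a_0$, so that

$$
BF(\kappa/a_0)<\tfrac12,\qquad BF\big(\kappa/(a_0-a_1)\big)>1. \tag{11}
$$

Section S5 shows that fast pumping now traps the soliton, while slow pumping moves it by one cell per cycle. This is the opposite order to that found in Ref. [8].

## V. CONCLUSION

With constant weak gain and loss, the adiabatic speed of a single pump can select any finite sequence of integer displacements, and these persist on the limit cycle. The effective model of Ref. [8] holds with an error linear in the speed along every path of stable solitons. In a shallow sliding superlattice, it reduces to a counting rule for arbitrary aperiodic nonlinearity.

The results have three limits. First, we have not computed how small $\lambda$ and $\Omega$ must be, so Eqs. (8)–(10) are not claimed at the depth $V_s=V_l=25$ simulated in Ref. [8]. Second, we do not describe the jump that follows the loss of a minimum, which can occur between plateaus. Third, the full equation is controlled for of order $\ln(1/\Omega)$ cycles. Some restriction of this kind is expected, because linear gain amplifies the background and eventually creates satellite pulses [9]. Extending the gears to infinite time in a medium with a stable background remains open.

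## SUPPLEMENTARY MATERIAL

Sections S1–S3 prove Theorem 2 and the two lemmas. Section S4 proves Theorem 1, and Sec. S5 treats the example (11).

### S1. Adiabatic following

We use the Lyapunov method of orbital stability theory [20,21], adding a term that cancels the first-order drift.

For $\beta\ge0$, the operator $(i/2+\mu\beta)\partial_\tau^2$ generates a contraction semigroup on $H^1$ and $H^2$, and the other terms of Eq. (1) are locally Lipschitz there. Solutions thus exist as long as their $H^1$ norm stays bounded, and they keep $H^2$ regularity. We compute with $H^2$ data, and the estimate extends to $H^1$ data by continuous dependence. Note that $\mu=O(\Omega)$.

**A. Decomposition.** While $d$ is small, set $\alpha=\arg\int\varphi\psi$ and write

$$
\psi=e^{i\alpha}(\varphi+w),\qquad\langle i\varphi,w\rangle=0 .
$$

Then $d\le\|w\|\le Cd$. Define the real function

$$
r=\varphi_\theta-\Gamma\mathcal D(\varphi).
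$$

The balance law (4) says exactly that $\langle r,\varphi\rangle=0$.

Put $Lw=L_+\mathrm{Re}\,w+iL_-\mathrm{Im}\,w$, and abbreviate

$$
G=G(\varphi+w)=Lw+O(\|w\|^2),\qquad
\tilde{\mathcal D}=\mathcal D(\varphi+w)-\mathcal D(\varphi),\qquad
\zeta=\alpha_z-\omega .
$$

Equation (1) becomes

$$
w_z=-iG-i\zeta(\varphi+w)-\Omega r+\mu\tilde{\mathcal D}. \tag{S1}
$$

Differentiating $\langle i\varphi,w\rangle=0$ and using $\langle i\varphi,r\rangle=0$ gives $\zeta\,[P(\varphi)+\langle\varphi,w\rangle]=O(\|w\|)$. Hence $\zeta=O(\|w\|)$.

**B. Lyapunov function.** The action

$$
S(\psi)=\tfrac12\int\left[\tfrac12|\psi_\tau|^2+(V+\omega)|\psi|^2-\tfrac12|\psi|^4\right]d\tau
$$

has gradient $G$. With $\Delta=P(\psi)-P(\varphi)$, define

$$
\mathcal E=S(\psi)-S(\varphi)+K\Delta^2-\Omega\langle ir,w\rangle+K\Omega^2 .
$$

We have $S(\psi)-S(\varphi)=\tfrac12\langle w,Lw\rangle+O(\|w\|^3)$ and $\Delta^2=4\langle\varphi,w\rangle^2+O(\|w\|^3)$. Splitting off the component of $w$ along $\varphi$ and using stability gives

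$$
\langle w,Lw\rangle\ge\tfrac c2\|w\|^2-C\langle\varphi,w\rangle^2 .
$$

For a large fixed $K$ and small $w$, it follows that

$$
C^{-1}(\|w\|^2+\Omega^2)\le\mathcal E\le C(\|w\|^2+\Omega^2). \tag{S2}
$$

**C. Growth estimate.** The conservative part of Eq. (1) preserves $P$, and it preserves $S$ at frozen $\theta$. Therefore

$$
\frac d{dz}[S(\psi)-S(\varphi)]=\frac\Omega2\int(V_\theta+\omega_\theta)(|\psi|^2-\varphi^2)+\mu\langle G,\mathcal D(\varphi)\rangle+\mu\langle G,\tilde{\mathcal D}\rangle .
$$

Differentiating $G(\varphi)=0$ gives $(V_\theta+\omega_\theta)\varphi=-L\varphi_\theta$. The first two terms thus sum to $-\Omega\langle Lr,w\rangle+O(\Omega\|w\|^2)$.

For the third term, write $G=-\tfrac12w_{\tau\tau}+R_1$ and $\tilde{\mathcal D}=\beta w_{\tau\tau}+R_2$. Since $H^1$ is an algebra, $\|R_{1,2}\|\le C\|w\|$. Integration by parts and $\beta\ge0$ give

$$
\langle G,\tilde{\mathcal D}\rangle=-\tfrac\beta2\int|w_{\tau\tau}|^2+\tfrac12\langle w_\tau,\partial_\tau R_2\rangle-\beta\langle\partial_\tau R_1,w_\tau\rangle+\langle R_1,R_2\rangle\le C\|w\|^2 .
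$$

Consequently

$$
\frac d{dz}[S(\psi)-S(\varphi)]\le-\Omega\langle Lr,w\rangle+C\Omega\|w\|^2. \tag{S3}
$$

Next pair Eq. (S1) with $ir$. The term $\zeta\langle r,\varphi\rangle$ vanishes by the balance law, and $\langle ir,r\rangle=0$. This leaves

$$
\frac d{dz}\langle ir,w\rangle=-\langle Lr,w\rangle+O(\|w\|^2+\Omega\|w\|). \tag{S4}
$$

Finally, Eq. (4) gives

$$
\Delta_z=2\mu[\langle\psi,\mathcal D(\psi)\rangle-\langle\varphi,\mathcal D(\varphi)\rangle]=O(\Omega\|w\|),
$$

so $(\Delta^2)_z=O(\Omega\|w\|^2)$.

The terms $\langle Lr,w\rangle$ from Eqs. (S3) and (S4) cancel in $\mathcal E_z$. Hence

$$
\mathcal E_z\le C\Omega(\|w\|^2+\Omega\|w\|)\le C'\Omega\,\mathcal E .
$$

Gronwall's inequality and Eq. (S2) give Eq. (5) as long as $w$ remains small. For small $d_0$, Eq. (5) itself keeps $w$ in this range, by continuity. ∎

### S2. Instantaneous solitons

We prove Lemma 1 by a Lyapunov-Schmidt reduction of the standard kind [22,23], after factoring out the fine lattice.

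**A. Existence.** Put $\varphi=u\Psi$ with $\Psi$ real. Multiplication by $u$ is an isomorphism of $H^1$, uniformly for large $k$. Integration by parts gives $\int[(u\Psi)_\tau^2+uu_{\tau\tau}\Psi^2]=\int u^2\Psi_\tau^2$. Hence

$$
\tilde S(\Psi):=S(u\Psi)=\tfrac12\int\left\{u^2\left[\tfrac12\Psi_\tau^2+(\omega+\lambda W)\Psi^2\right]-\tfrac12u^4\Psi^4\right\}
=S_0(\Psi)+\tfrac\lambda2\int W\Psi^2+O(\lambda^2),
$$

where $S_0$ is the action for $V=0$. The function $u-1$ and its $\theta$ derivatives are $O(1/k)=O(\lambda^2)$. The error bound therefore also holds for derivatives in $\Psi$, $y$ and $\theta$, on bounded sets.

The free operators $L_\pm^0$ at $Q_X$ are of Pöschl-Teller type. The operator $L_+^0$ has the simple eigenvalues $-3\eta^2/2$ and $0$, with kernel spanned by $\partial_XQ_X$. The operator $L_-^0$ has the simple eigenvalue $0$, with kernel spanned by $Q_X$. The rest of both spectra is $[\eta^2/2,\infty)$.

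For the moment let $X$ be free. Since $L_+^0$ is invertible on $(\partial_XQ_X)^\perp$, the implicit function theorem gives a unique small $v_X\perp\partial_XQ_X$ such that $\Psi_X=Q_X+v_X$ satisfies

$$
\tilde S'(\Psi_X)=\Lambda(X)\,\partial_XQ_X \tag{S5}
$$

for some number $\Lambda(X)$. Moreover $v_X=O(\lambda)$, together with its parameter derivatives.

Let $f(X)=\tilde S(\Psi_X)$. Then $f'=\Lambda\langle\partial_XQ_X,\partial_X\Psi_X\rangle$, and the inner product is positive. Critical points of $f$ therefore correspond exactly to the nearby solitons. Since $S_0'(Q_X)=0$,

$$
f(X)=\text{const}+\tfrac\lambda2\int WQ_X^2+O(\lambda^2),
$$

again with derivatives. The implicit function theorem applied to $f'/\lambda$ gives a locally unique critical point within $O(\lambda)$ of $X(y,\theta)$, and $f''>0$ there. This proves existence, smoothness and uniqueness. The equation $G(\varphi)=0$ then gives smoothness in every Sobolev space.

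**B. Stability.** Differentiate Eq. (S5) at the critical point, where $\Lambda=0$. The result shows that $\partial_X\Psi_X$ is orthogonal to $(\partial_XQ_X)^\perp$ with respect to the form $\tilde S''$, and that the form takes the value $f''>0$ on it. On $(\partial_XQ_X)^\perp$ the form is $O(\lambda)$-close to that of $L_+^0$. Thus $L_+$ is invertible and has exactly one negative direction.

Now $L_+\partial_\omega\varphi=-\varphi$, and $P=2\eta+O(\lambda)$ with derivatives. Hence

$$
\langle\partial_\omega\varphi,L_+\partial_\omega\varphi\rangle=-\tfrac12\partial_\omega P<0 .
$$

The space $\varphi^\perp$ is the $L_+$-orthogonal complement of this negative direction, so $L_+$ is coercive on it. This is the usual slope criterion [21].

After division by $u$, the form of $L_-$ and the constraint of orthogonality to $\varphi$ are both $O(\lambda)$-close to their free counterparts. So $L_-$ is coercive on $\varphi^\perp$ as well.

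**C. Power balance.** We have $\varphi_\tau=u\Psi_\tau-b\sin(k\tau)\Psi$, with $\Psi=Q_X+O(\lambda)$ in $H^1$. Integrals of a fixed smooth, rapidly decaying function against $\sin k\tau$ or $\cos2k\tau$ are $O(1/k)$. Therefore

$$
\int\varphi^2=2\eta+O(\lambda),\qquad
\int\varphi^4=\tfrac43\eta^3+O(\lambda),\qquad
\int\varphi_\tau^2=\tfrac23\eta^3+b^2\eta+O(\lambda),
$$

with parameter derivatives. Equation (4) becomes

$$
\eta'=2\Gamma\eta\left(\delta-\tfrac12\beta b^2-\kappa\eta^2\right)+O(\lambda).
$$

Substituting $y=\eta^{-2}$ gives Eq. (7). ∎

### S3. Minima of the effective potential

For $|x|<\pi/2$ we have

$$
U'=\cos x\,[q(x)-h_2],\qquad q(x)=\sin x+h_1\tan x,\qquad q'=\frac{\cos^3x+h_1}{\cos^2x}.
$$

The nondegenerate minima in this interval are the solutions of $q=h_2$ with $q'>0$.

If $h_1>0$, then $q$ increases from $-\infty$ to $\infty$. If $-1<h_1\le0$, it increases exactly on the interval $\cos^3x>|h_1|$, where its range is $|h_2|<(1-|h_1|^{2/3})^{3/2}$. At the ends of this range $U''=0$. If $h_1\le-1$, there is no such minimum. This gives $x_+$ and its domain. The other minimum is $x_-(h_1,h_2)=\pi-x_+(-h_1,h_2)$.

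On the upper ray, $x=\pi/2$ is a critical point with $U''=h_2-1>0$. It continues smoothly, with $\partial x/\partial h_1=-1/(h_2-1)<0$. It is thus $x_+$ for $h_1>0$ and $x_-$ for $h_1<0$. On the lower ray the same argument applies at $x=3\pi/2$, where $\partial x/\partial h_1=1/(|h_2|-1)>0$. ∎

### S4. Construction of the gears

**A. From speed to width.** Put $y_0=\eta_0^{-2}$ and $a_0=\kappa/y_0<\delta$. Let $\sigma$ be smooth and $2\pi$-periodic, with $0\le\sigma\le1$. Within one period, let it vanish outside a compact subinterval of $(0,2\pi)$ of length $\ell$, and let it equal 1 on an open interval $J$. Define

$$
a=a_0-\rho\sigma',\qquad b=\sqrt{2(\delta-a)/\beta}.
$$

The function $b$ is real and smooth if $0<\rho\max|\sigma'|<\delta-a_0$.

First drop the error term in Eq. (7), and start from $y(0)=y_0$. The substitution $y=y_0e^{4\Gamma\rho\sigma}(1-\xi)$ gives

$$
\xi'=-4\Gamma a_0\xi+4\Gamma a_0\left(1-e^{-4\Gamma\rho\sigma}\right),\qquad\xi(0)=0 .
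$$

The source term is nonnegative, and its integral over one period is at most $16\Gamma^2a_0\rho\ell$. Summing over past periods, we find for all $\theta\ge0$

$$
0\le\xi\le C_1\rho\ell,\qquad
C_1=\max_{\Gamma\in\cup I_j}\frac{16\Gamma^2a_0}{1-e^{-8\pi\Gamma a_0}} .
$$

Choose $\ell$ so that $C_1\ell$ is smaller than every gap between the intervals $I_j$. Then fix $\sigma$, and take $\rho$ so small that $b$ is smooth and $C_1\rho\ell\le\tfrac12$. Whenever $\theta\in J$ modulo $2\pi$,

$$
4\Gamma-2C_1\ell\le\rho^{-1}\ln(y/y_0)\le4\Gamma. \tag{S6}
$$

Hence there are disjoint compact intervals $Y_1<\dots<Y_m$ in $(0,\infty)$ with the following property. For $\Gamma\in I_i$, during the window $J$ of every cycle, $y$ lies in $Y_i$ at a distance from its ends that is bounded below. At all phases, $y$ lies in the same sense inside one compact interval $Y\subset(0,\infty)$.

**B. From width to displacement.** The function $F$ is increasing and exceeds 1. Set $F_0=1$. For $1\le j<m$, choose $F_j$ strictly between $F(Y_j)$ and $F(Y_{j+1})$. Choose $p>0$ so small that

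$$
F(y)\,(p+1/F_j)<1\qquad\text{for }y\in Y_i,\ i\le j. \tag{S7}
$$

For $0\le j<m$, define the ellipse

$$
E_j:\quad\mathbf B=\left(p\cos t,\ F_j^{-1}\sin t\right),\qquad0\le t\le2\pi .
$$

Fix $y\in Y_i$ and follow the minimum around $E_j$.

- If $i>j$, then $\mathbf h$ crosses $h_1=0$ at $|h_2|=F(y)/F_j>1$. By Lemma 2, the minimum stays nondegenerate and advances by one cell. On the reversed ellipse it moves back by one cell.
- If $i\le j$, Hölder's inequality and Eq. (S7) give $|h_1|^{2/3}+|h_2|^{2/3}\le[F(y)(p+1/F_j)]^{2/3}<1$. The loop lies in $\mathcal A$, and the minimum returns to its starting point.

Set $n_0=0$. Within a compact part of $J$, let $\mathbf B$ traverse each $E_j$ exactly $|n_{j+1}-n_j|$ times, in the direction given by the sign of $n_{j+1}-n_j$. At all other phases, let $\mathbf B=(p,0)$. All ellipses pass through this point, so $\mathbf B$ is smooth if all derivatives of $t(\theta)$ vanish at the junctions. For $y\in Y_i$ the total displacement is

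$$
\sum_{j=0}^{i-1}(n_{j+1}-n_j)=n_i .
$$

When $\mathbf B=(p,0)$, every integer $X$ is a nondegenerate minimum, for every $y$. We thus have a smooth nondegenerate minimum $X(y,\theta)$ near the compact set

$$
\mathcal R_i=\{(y,\theta):\ 0\le\theta\le2\pi,\ y\in Y,\ \text{and }y\in Y_i\text{ if }\theta\in J\},
$$

with $X(y,0)=0$ and $X(y,2\pi)=n_i$.

**C. Return to the full equation.** Apply Lemma 1 to the finitely many sets $\mathcal R_i$. By uniqueness, the family $\varphi(y,\theta;\tau)$ on $\mathcal R_i$ extends smoothly to all cycles through

$$
\varphi(y,\theta+2\pi;\tau)=\varphi(y,\theta;\tau-n_i). \tag{S8}
$$

Uniqueness also shows that $\varphi(y,0;\cdot)$ is even and does not depend on $i$. We take $\varphi_0=\varphi(y_0,0;\cdot)$ as the common input.

Let $\hat y$ solve the full Eq. (7) with $\hat y(0)=y_0$. As long as it remains in the periodic extension of $\mathcal R_i$,

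$$
(\hat y-y)'=-4\Gamma a\,(\hat y-y)+O(\lambda).
$$

The propagator of this equation from $\theta'$ to $\theta$ is at most $e^{4\Gamma\rho}e^{-4\Gamma a_0(\theta-\theta')}$. Hence $\hat y-y=O(\lambda)$, uniformly in $\theta\ge0$ and $\Gamma\in I_i$. For small $\lambda$, the margins from part A ensure that $\hat y$ never leaves the set. We fix such a $\lambda$ and an allowed $k$. This fixes $V$ independently of $\Gamma$ and $\Omega$.

The curve $\varphi(\hat y(\theta),\theta)$ is an adiabatic path for all $\theta\ge0$. Up to lattice translations it stays in a compact family, so the bounds required in Theorem 2 hold uniformly. Equations (5) and (S8) give Eq. (2), with $\varphi_N=\varphi(\hat y(2\pi N),0;\cdot)$.

The sequence $\hat y(2\pi N)$ is a bounded orbit of the increasing return map of a scalar periodic equation. It is therefore monotone and converges. The return map has derivative $e^{-8\pi\Gamma a_0}+O(\lambda)<1$, so the limit is an attracting cycle. Finally, $\hat y(2\pi N)=y_0+O(\rho\ell+\lambda)$ and $u=1+O(\lambda^2)$. Taking $\rho$ and then $\lambda$ small makes every $\varphi_N$ uniformly close to $\eta_0\,\mathrm{sech}(\eta_0\tau)$. ∎

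### S5. Persistent switching with a circular drive

Consider Eq. (7) without the error term, with $a=a_0+a_1\cos2\theta$ and $y(0)=\kappa/a_0$.

*Small $\Gamma$.* Put $s=-\tfrac12a_1\sin2\theta$ and $y=e^{4\Gamma s}v$. Then $v'=-4\Gamma a_0(v-y_0e^{-4\Gamma s})$, so $v$ stays between $y_0e^{\pm2\Gamma a_1}$. Thus $|\ln(y/y_0)|\le4\Gamma a_1$ for all $\theta\ge0$. By the first inequality in Eq. (11), $h<\tfrac12$ always, and the minimum is trapped.

*Large $\Gamma$.* Put $q=\kappa/a$. From $(y-q)'=-4\Gamma a(y-q)-q'$ we obtain

$$
|y-q|\le|y_0-q(0)|\,e^{-4\Gamma(a_0-a_1)\theta}+\frac{\max|q'|}{4\Gamma(a_0-a_1)} .
$$

Since $q(\theta_j)=\kappa/(a_0-a_1)$, the second inequality in Eq. (11) gives $h(\theta_j)>1$ for all $j$. The minimum advances by one cell per cycle.

In both cases the margins are uniform over all cycles. For $\Gamma$ in a compact subset of either range, the argument of Sec. S4 C gives Eq. (2), with displacement 0 or 1 respectively. ∎
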